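\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Radon}{\operatorname{Radon}}
\newcommand{\Otilde}{\widetilde{O}}

\title{A Short Proof That Few Radon Points Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A $\beta$-centerpoint of $n$ points in $\R^d$ is a point that avoids every closed halfspace holding fewer than $\beta n$ of them.
  Da Fonseca and Dutta recently proved that $O(\log^2 d)$ rounds of iterated Radon points produce a $\frac{1-\eps}{4(d+1)(d+2)}$-centerpoint with constant probability, at a cost of $O(d^3\log^3 d)$ Radon computations and $O(d^{3+\omega}\log^3 d)$ time, where $\omega$ is the exponent of matrix multiplication.

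  We give a short proof of their theorem.
  It follows the distinct sets $B$ of positions that such halfspaces can occupy in a round, and it uses a single potential, $\sum_B 4^{|B|}$.
  In expectation, a round turns each term $4^{|B|}$ into at most $2^{|B|}$, and H\"older's inequality converts this into a bound on the number of rounds.
  The proof needs neither general position nor the factor $1-\eps$.

  With small changes, the argument saves a factor $\log d$ in the number of Radon points, and it also covers their theorem on rounds of Tverberg points.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a set $P$ of $n$ points in $\R^d$ and a number $\beta>0$, and call a closed halfspace \emph{bad} if it holds fewer than $\beta n$ points of $P$.
A \emph{$\beta$-centerpoint} of $P$ is a point that lies in no bad halfspace, and $\beta$ is its \emph{quality}.
Quality $\frac1{d+1}$ is always attainable~\cite{rado}, but the known algorithms that attain it are exponential in $d$.
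Clarkson, Eppstein, Miller, Sturtivant, and Teng~\cite{cemst} reached quality $\Omega(1/d^2)$ in time polynomial in $d$.
Better quality is a recent development.
Cherapanamjeri~\cite{cher} obtained $\Omega(1/d)$ up to a small displacement of the point, and Dutta and Pisula~\cite{dp} obtained $\Omega(1/(d\log d\log\log d))$ by linear programming.
Dutta and Dutta~\cite{dd} obtained $\frac{1}{(2+\eps)(d+1)}$ from a Forster transform, in $\Otilde(d^{14})$ time.
Among the algorithms whose operation count is independent of the bit length of the input, the fastest we know of are still those that iterate Radon points.

\paragraph{Iterated Radon points.}
From any $d+2$ points, linear algebra yields a \emph{Radon point}~\cite{radon}, which lies in no halfspace that holds fewer than two of them.
The polynomial algorithm of~\cite{cemst} builds a sequence of \emph{layers}, each made of Radon points of random groups from the layer before.
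A fixed bad halfspace loses its points quickly, and a union bound over the bad halfspaces shows that $\Otilde(d^6)$ Radon computations suffice.
Har-Peled and Jones~\cite{hj} reduced this to $\Otilde(d^4)$ by replacing one point at a time and analyzing a random walk for each halfspace.
The union bound is costly in both analyses.
It has $e^{\Theta(d\log d)}$ terms, and making each of them small enough takes about $d$ layers.

Da Fonseca and Dutta~\cite{fd} showed that $O(\log^2 d)$ layers are enough.
For every $k$, they bound the probability that $k$ random points of a layer share a bad halfspace.
A recursion carries these bounds from one layer to the next, and it must account for the parents that the $k$ points have in common.
Their proof also uses a Chernoff argument to limit the number of points in each bad halfspace, a separate estimate for the first layer, and different inductions for a main and a final phase.
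It is the only earlier proof of their theorem that we are aware of.

\paragraph{Our contribution.}
We replace all of these steps by one inequality for one number per layer.
The starting observation is that two halfspaces holding the same points of a layer need not be told apart afterwards.
So we follow a family of \emph{distinct sets of indices} instead of a family of halfspaces, and we give a set $B$ the weight $4^{|B|}$.
One layer lowers this weight to at most $2^{|B|}$ in expectation.
There are only so many small sets, so a family of large total weight owes most of that weight to large sets, and these lose the most.
As a result, the \emph{logarithm} of the expected total weight falls by a factor $1-\Omega(1/\log d)$ per layer (Lemma~\ref{lem:step}).
This yields the theorem of~\cite{fd}, without the assumption of general position and without the loss of $1-\eps$.

\begin{theorem}\label{thm:intro}
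  Let $P$ be a set of $n$ points in $\R^d$, $d\ge2$, and let $\varphi\in(0,1)$ be a constant.
  There is an algorithm that computes $O(d^3\log^3 d)$ Radon points and, with probability at least $1-\varphi$, returns a $\frac{1}{4(d+1)(d+2)}$-centerpoint of $P$.
  Its running time is $O(d^{3+\omega}\log^3 d)$, or $O(d^6\log^3 d)$ with Gaussian elimination.
\end{theorem}

Theorem~\ref{thm:main} gives the dependence on $\varphi$, and its bounds are at least as good as those of~\cite{fd} for all $\eps$ and $\varphi$.
Letting the layers shrink saves a further factor $\log d$ (Corollary~\ref{cor:shrink}).
Table~\ref{tab:comparison} summarizes the results.

\begin{table}[t]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \caption{Algorithms based on Radon points, for constant $\eps$ and $\varphi$. Each Radon point costs $O(d^\omega)$ time.}
  \label{tab:comparison}
  \begin{tabular}{@{}lll@{}}
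    \toprule
    Source & Quality & Radon points\\
    \midrule
    Clarkson et al.~\cite{cemst} & $\frac{2}{3e(d+1)(d+2)}$ & $\Otilde(d^6)$\\
    Har-Peled, Jones~\cite{hj} & $\frac{1-\eps}{(d+2)^2}$ & $\Otilde(d^4)$\\
    da Fonseca, Dutta~\cite{fd} & $\frac{1-\eps}{4(d+1)(d+2)}$ & $O(d^3\log^3 d)$\\
    Theorem~\ref{thm:intro} & $\frac{1}{4(d+1)(d+2)}$ & $O(d^3\log^3 d)$\\
    Corollary~\ref{cor:shrink} & $\frac{1}{4(d+1)(d+2)}$ & $O(d^3\log^2 d)$\\
    \bottomrule
  \end{tabular}
\end{table}

\paragraph{Layers of Tverberg points.}
Da Fonseca and Dutta also run their layers with the Tverberg points of Dutta and Pisula~\cite{dp}, and reach the quality of~\cite{dp} with $O(d^2\log^4 d\log\log d)$ linear programs.
Our argument covers this result too, once the weight $4^{|B|}$ is changed to $d^{2|B|}$.

\begin{theorem}\label{thm:tverberg}
  Let $P$ be a set of $n$ points in $\R^d$, $d\ge3$, and let $\varphi\in(0,1)$ be a constant.
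  An $\Omega\bigl(\frac1{d\log d\log\log d}\bigr)$-centerpoint of $P$ can be found, with probability at least $1-\varphi$, from an expected $O(d^2\log^3 d\log\log d)$ linear feasibility problems, each with $O(d\log^2 d\log\log d)$ nonnegative variables and $O(d\log d)$ equations.
\end{theorem}

\paragraph{Remarks.}
(i) The algorithm is essentially that of~\cite{cemst}, run with the width and the number of layers found in~\cite{fd}.
The rate $1-\Theta(1/\log d)$ also comes from~\cite{fd}, and our use of H\"older's inequality plays the part of an interpolation between two bounds in their step lemma.
The drift within a fixed halfspace is the mechanism of~\cite{cemst,hj}, and the use of a relative approximation follows~\cite{hj}.
What we add is the potential on a family of merging sets.

(ii) Treating all small sets at once by counting them is a familiar idea.
It appears in the layered majority circuits of Hoory, Magen, and Pitassi~\cite{hmp}, which build on Valiant~\cite{valiant}, and in lower bounds for contagious sets in bootstrap percolation with threshold two~\cite{cfkr}.

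(iii) Like the main theorem of~\cite{fd}, our results are stated in the real RAM.
We do not revisit their analysis of rounding.

\paragraph{Organization.}
Section~\ref{sec:prelim} recalls Radon points and two standard facts about halfspaces.
Section~\ref{sec:radon} proves Theorem~\ref{thm:intro}.
Section~\ref{sec:ext}, which that proof does not need, treats shrinking layers and Tverberg points.

\section{Preliminaries}\label{sec:prelim}

We assume $d\ge2$ and write $[m]=\{1,\dots,m\}$.
Until Section~\ref{sec:tverberg}, $t:=d+2$ and $c:=\binom t2$.
All halfspaces are closed, and sequences of points may have repetitions.
The set $P$ is stored in an array, and a uniformly random index costs constant time.
As usual, $\omega>2$ is an exponent for which $d\times d$ matrices can be multiplied with $O(d^\omega)$ operations.

\subsection{Radon Points}

\begin{lemma}[Radon~\cite{radon}]\label{lem:radon}
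  Given $y_1,\dots,y_t\in\R^d$, one can compute a point $z=\Radon(y_1,\dots,y_t)$ such that every halfspace containing $z$ contains $y_j$ for at least two values of $j$.
  This takes $O(d^\omega)$ time, or $O(d^3)$ time with Gaussian elimination.
\end{lemma}

\begin{proof}
  The $d+2$ vectors $(y_j,1)\in\R^{d+1}$ satisfy a nontrivial relation $\sum_j\alpha_j(y_j,1)=0$, which can be found within the stated time~\cite{imh}.
  The $\alpha_j$ sum to zero, so we may scale them so that the positive ones sum to $1$ and the negative ones to $-1$.
  Let $z:=\sum_{\alpha_j>0}\alpha_jy_j=\sum_{\alpha_j<0}|\alpha_j|\,y_j$.
  Both sums are convex combinations, so a halfspace containing $z$ contains one of the points in each.
\end{proof}

\subsection{Bad Halfspaces and the Sample}

The \emph{trace} of a halfspace $h$ on a sequence $Q$ of $m$ points is the set $T(h,Q):=\{u\in[m]:Q[u]\in h\}$.
Halfspaces in $\R^d$ have VC-dimension $d+1$, which has two standard consequences.

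\begin{enumerate}
  \item[(A)] \emph{Relative approximations}~\cite{lls,hs}.
  There is an absolute constant $C_0$ with the following property.
  Let $\rho\in(0,\frac12]$ and $\eta,\delta\in(0,1)$, and let $Q$ consist of $m\ge\frac{C_0}{\eta^2\rho}\bigl(d\ln\frac1\rho+\ln\frac1\delta\bigr)$ independent uniformly random points of $P$.
  With probability at least $1-\delta$, all halfspaces $h$ satisfy
  $\bigl|\frac{|T(h,Q)|}{m}-\frac{|h\cap P|}{n}\bigr|\le\eta\max\bigl\{\rho,\frac{|h\cap P|}{n}\bigr\}$.
  \item[(B)] \emph{The Sauer--Shelah bound}~\cite[Chapter~10]{matousek}.
  On any sequence of $m\ge d+1$ points, halfspaces have at most $\bigl(\frac{em}{d+1}\bigr)^{d+1}$ distinct traces.
\end{enumerate}

\begin{lemma}[Sample]\label{lem:sample}
  There is an absolute constant $C$ such that the following holds for every integer $a\ge2$ and every $\delta\in(0,1)$.
  Put
  \[
    \beta:=\tfrac{5}{8a},\qquad R:=\bigl\lceil C\bigl(d\ln a+\ln\tfrac1\delta\bigr)\bigr\rceil,\qquad m:=aR,
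  \]
  and let $Q$ consist of $m$ independent uniformly random points of $P$.
  With probability at least $1-\delta$, the bad halfspaces have at most $\delta\,2^{R/2}$ distinct traces on $Q$, each of size at most $\frac34R$.
\end{lemma}

\begin{proof}
  For large $C$, fact (A) applies with $\rho=\beta$ and $\eta=\frac15$, and it bounds the size of every bad trace by $\frac65\beta m=\frac34R$.
  By (B) and the inequality $\log_2y\le y$ for $y=\frac{R}{4(d+1)}$, the binary logarithm of the number of traces is at most $(d+1)\log_2(4ea)+\frac R4$.
  For large $C$, this is at most $\frac R2-\log_2\frac1\delta$.
\end{proof}

\section{Layers of Radon Points}\label{sec:radon}

Algorithm~\ref{alg:layers} builds layers $Q_0,\dots,Q_L$ of $m$ points each.
All of its random draws are independent and made with replacement.

\begin{algorithm}[ht]
  \caption{Iterated Radon points}\label{alg:layers}
  \begin{algorithmic}[1]
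    \State $Q_0\gets$ a sequence of $m$ uniformly random points of $P$
    \For{$i=1,\dots,L$ and $u=1,\dots,m$}
      \State draw $j_1,\dots,j_t$ uniformly from $[m]$ \Comment{the \emph{parents} of $u$ in layer $i$}
      \State $Q_i[u]\gets\Radon(Q_{i-1}[j_1],\dots,Q_{i-1}[j_t])$
    \EndFor
    \State \Return $Q_L[1]$
  \end{algorithmic}
\end{algorithm}

\paragraph{Parameters.}
We take $\beta$, $R$, and $m$ from Lemma~\ref{lem:sample} with $a:=5c$ and $\delta:=\varphi/2$.
Thus $m=5cR$ and $\beta=\frac1{8c}=\frac{1}{4(d+1)(d+2)}$.
The number of layers is $L:=L_1+L_2$, where
\[
  \theta:=\frac1{\log_2(8m)},\qquad
  L_1:=\Bigl\lceil\frac{\ln(2R)}{\theta}\Bigr\rceil,\qquad
  L_2:=\Bigl\lceil\log_2\frac1\delta\Bigr\rceil .
\]

\subsection{From Halfspaces to Sets of Indices}

For $B\subseteq[m]$, let $N_i(B)$ be the set of those $u\in[m]$ for which at least two of the $t$ draws of parents in layer $i$ fall in $B$.
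The map $N_i$ depends only on the draws of layer $i$.
It is monotone, and $N_i(\emptyset)=\emptyset$.
By Lemma~\ref{lem:radon}, every halfspace $h$ satisfies
\begin{equation}\label{eq:trace}
  T(h,Q_i)\subseteq N_i\bigl(T(h,Q_{i-1})\bigr).
\end{equation}
Let $\B_0$ be the family of nonempty traces of bad halfspaces on $Q_0$, and let
\[
  \B_i:=\bigl\{N_i(B): B\in\B_{i-1},\ |B|\le R\bigr\}\setminus\{\emptyset\}.
\]
These are ordinary families of sets: a set that arises several times is listed once.
We say that layer $i$ \emph{overflows} if some member of $\B_i$ has more than $R$ elements.

\begin{lemma}[Output]\label{lem:output}
  If no layer $i<L$ overflows and $\B_L=\emptyset$, then all points of $Q_L$ are $\beta$-centerpoints of $P$.
\end{lemma}

\begin{proof}
  Let $h$ be bad.
  By \eqref{eq:trace} and induction on $i$, the trace $T(h,Q_i)$ is empty or contained in a member of $\B_i$.
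  Hence $T(h,Q_L)$ is empty.
\end{proof}

\subsection{The Potential}

Fix $Q_0$, so that the only remaining randomness is in the parents, and define
\[
  \Phi_i:=\sum_{B\in\B_i}4^{|B|},\qquad x_i:=\E[\Phi_i].
\]

\begin{lemma}[Step]\label{lem:step}
  For $1\le i\le L$ we have $x_i\le\min\bigl\{x_{i-1}/2,\ x_{i-1}^{1-\theta}\bigr\}$.
\end{lemma}

\begin{proof}
  Fix a set $B$ of size $k\le R$.
  The indices $u\in[m]$ join $N_i(B)$ independently, each with the same probability $p$.
  A union bound over the $c$ pairs of draws gives $p\le c(k/m)^2\le k/(5m)$.
  Since $e^{3/5}<2$,
  \begin{equation}\label{eq:one}
    \E\bigl[4^{|N_i(B)|}\bigr]=(1+3p)^m\le e^{3k/5}\le2^{|B|}.
  \end{equation}
  As $N_i$ is independent of $\B_{i-1}$, it follows that $x_i\le\E\bigl[\sum_{B\in\B_{i-1}}2^{|B|}\bigr]$.
  The members of $\B_{i-1}$ are nonempty, so this sum is at most $\Phi_{i-1}/2$, which proves the first bound.

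  For the second, note that $(8m)^\theta=2$, that is, $2=4^{1-\theta}(2m)^{-\theta}$.
  By H\"older's inequality,
  \begin{equation}\label{eq:holder}
    \sum_{B\in\B_{i-1}}2^{|B|}
    \le\Bigl(\sum_{B\in\B_{i-1}}4^{|B|}\Bigr)^{1-\theta}\Bigl(\sum_{B\in\B_{i-1}}(2m)^{-|B|}\Bigr)^{\theta}
    \le\Phi_{i-1}^{1-\theta}.
  \end{equation}
  The last step holds because the sets $B$ are \emph{distinct} nonempty subsets of $[m]$, so that
  \[
    \sum_{B\in\B_{i-1}}(2m)^{-|B|}\le\Bigl(1+\frac1{2m}\Bigr)^m-1\le\sqrt e-1<1 .
  \]
  Finally, $\E[\Phi_{i-1}^{1-\theta}]\le x_{i-1}^{1-\theta}$ by Jensen's inequality.
\end{proof}

\subsection{Putting Things Together}

\begin{theorem}\label{thm:main}
  Let $P$ be a set of $n$ points in $\R^d$, $d\ge2$, and let $\varphi\in(0,1)$.
  With probability at least $1-\varphi$, every point of the last layer of Algorithm~\ref{alg:layers} is a $\frac1{4(d+1)(d+2)}$-centerpoint of $P$.
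  The algorithm computes $Lm$ Radon points in $O(d^\omega Lm)$ time, where
  \[
    m=O\bigl(d^2(d\log d+\log\tfrac1\varphi)\bigr)
    \qquad\text{and}\qquad
    L=O\bigl(\log^2d+\log\tfrac1\varphi\bigr).
  \]
\end{theorem}

\begin{proof}
  \emph{Correctness.}
  Except with probability $\delta$, the sample $Q_0$ is as in Lemma~\ref{lem:sample}.
  Fix such a sample.
  Then $x_0\le\delta\,2^{R/2}\,4^{3R/4}=\delta\,4^R$.
  The second bound of Lemma~\ref{lem:step} gives
  \begin{equation}\label{eq:decay}
    x_i\le4^{(1-\theta)^iR},
  \end{equation}
  so $x_{L_1}\le2$.
  The first bound then gives $x_L\le2\delta$, and also $\sum_ix_i\le2x_0\le2\delta\,4^R$.
  If $\B_L\ne\emptyset$ then $\Phi_L\ge4$, and if layer $i$ overflows then $\Phi_i\ge4^{R+1}$.
  By Markov's inequality, the hypothesis of Lemma~\ref{lem:output} fails with probability at most
  \[
    \frac{x_L}{4}+\sum_{i<L}\frac{x_i}{4^{R+1}}\le\frac\delta2+\frac\delta2=\delta .
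  \]
  Including the sample, the failure probability is at most $2\delta=\varphi$.

  \emph{Complexity.}
  We have $R=O(d\log d+\log\frac1\varphi)$ and $m=O(d^2R)$.
  Hence $\log m=O(\log d+\log\log\frac4\varphi)$ and $L=O(\log^2m+\log\frac1\varphi)=O(\log^2d+\log\frac1\varphi)$.
  The running time is dominated by the $Lm$ applications of Lemma~\ref{lem:radon}.
\end{proof}

For constant $\varphi$ this gives $Lm=O(d^3\log^3d)$, and Theorem~\ref{thm:intro} follows.

\section{Two Variations}\label{sec:ext}

In this section $\varphi$ is a constant and $\delta=\varphi/2$.

\subsection{Shrinking Layers}

The width $m$ is needed only to prevent overflow, so it can decrease together with the potential.

\begin{corollary}\label{cor:shrink}
  Theorem~\ref{thm:intro} holds with $\log^2d$ in place of $\log^3d$ throughout.
\end{corollary}

\begin{proof}
  Give layer $i$ only $m_i:=5cR_i$ points, with parents drawn from $[m_{i-1}]$, where
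  \[
    R_i:=\min\bigl\{R,\ \bigl\lceil(1-\theta)^iR+\log_4(L/\delta)\bigr\rceil\bigr\}.
  \]
  Then $m=m_0\ge m_1\ge\cdots$.
  Use $R_i$ as the size limit for the members of $\B_i$, both in defining $\B_{i+1}$ and in defining overflow.
  For a set of size $k\le R_{i-1}$ we now have $p\le k/(5m_{i-1})\le k/(5m_i)$, so \eqref{eq:one} remains true.
  So does \eqref{eq:holder}, since all sets are subsets of $[m]$.
  The bounds on the $x_i$ are therefore unchanged.

  The layers with $R_i=R$ overflow with total probability at most $\delta/2$, as before.
  By \eqref{eq:decay}, each other layer overflows with probability at most $x_i/4^{R_i+1}\le\delta/(4L)$.
  The failure probability thus grows by at most $\delta/4$, which we absorb by running the algorithm with $\varphi/2$.
  The number of Radon points is
  $\sum_{i=1}^Lm_i\le5c\bigl(R/\theta+L\log_4(4L/\delta)\bigr)=O(d^3\log^2d)$.
\end{proof}

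\subsection{Layers of Tverberg Points}\label{sec:tverberg}

We borrow the following subroutine from Dutta and Pisula, who derive it from ideas of Sarkaria~\cite{sarkaria} and Sober\'on~\cite{soberon}.

\begin{lemma}[\cite{dp}]\label{lem:gate}
  There is an absolute constant $C_1\ge1$ such that the following holds for $s\ge3$ and $t\ge C_1s^2d\ln s$.
  If $t$ points of $\R^d$ are colored uniformly at random with $s$ colors, then with probability at least $\frac12$ the convex hulls of the $s$ color classes have a common point.
  A linear feasibility problem with $t$ nonnegative variables and $(s-1)(d+1)+1$ equations decides whether they do, and finds such a point.
\end{lemma}

The points need not be distinct, because for each coloring the existence of a common point is preserved under limits.
A \emph{gate} recolors its $t$ inputs until it finds a common point, which takes at most two linear programs in expectation.
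Any halfspace containing this point contains an input of each color.

\begin{proof}[Proof of Theorem~\ref{thm:tverberg}]
  Let $s:=\lceil\log_2d\rceil+1$, $q:=\lceil C_1sd\ln s\rceil$, and $t:=sq$.
  Run Algorithm~\ref{alg:layers} with gates in place of Radon points.
  Take $\beta$, $R$, and $m$ from Lemma~\ref{lem:sample} with $a:=Kq$, where $K$ is a large integer constant.
  Then $\beta=\Theta(1/(d\log d\log\log d))$, $R=O(d\log d)$, and $m=O(d^2\log^2d\log\log d)$.
  Define $L_1$ and $L_2$ as before, but with $\theta:=\ln d/\ln(2md^2)=\Omega(1)$, so that $L=O(\log d)$.

  Let $N_i(B)$ now require $s$ of the $t$ draws to fall in $B$.
  Then \eqref{eq:trace} and Lemma~\ref{lem:output} still hold.
  For $|B|=k\le R$, an index joins $N_i(B)$ with probability
  \[
    p\le\binom ts\Bigl(\frac km\Bigr)^s\le\Bigl(\frac{eqk}{m}\Bigr)^s\le\frac km\cdot eq\Bigl(\frac eK\Bigr)^{s-1}\le\frac{k}{d^2m}.
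  \]
  The last step holds for large $K$, because $q=d^{O(1)}$ and $s-1\ge\log_2d$.
  Hence $\E[d^{2|N_i(B)|}]\le(1+d^2p)^m\le e^k\le d^k$, which takes the place of \eqref{eq:one}.
  Since $d=(d^2)^{1-\theta}(2m)^{-\theta}$, the proof of Lemma~\ref{lem:step} applies to $\Phi_i:=\sum_{B\in\B_i}d^{2|B|}$.

  For a sample as in Lemma~\ref{lem:sample} we have $x_0\le\delta\,2^{R/2}d^{3R/2}\le\delta\,d^{2R}$.
  As in Theorem~\ref{thm:main}, this gives $x_{L_1}\le d$, $x_L\le d\delta$, and $\sum_ix_i\le2\delta\,d^{2R}$.
  The failure probability is at most $\delta+x_L/d^2+\sum_ix_i/d^{2R+2}\le2\delta=\varphi$, and the number of gates is $Lm=O(d^2\log^3d\log\log d)$.
\end{proof}

\section*{AI Statement}
The proofs and the text of this note were produced by Claude, an AI assistant made by Anthropic.

\end{document}
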